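\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{2.2ex\@plus .2ex}%
  {\centering\normalfont\scshape}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\blfootnote}[1]{\begingroup\renewcommand{\thefootnote}{}%
  \footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\co}{\mathrm{co}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
  {\scshape\large Needlepoints in Orlicz Spaces by Resampling and\\[0.3ex]
  the Theorems of Ji and Cui}
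\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\noindent{\scshape Abstract.} We give a short proof of the theorem of Ji and
Cui that an Orlicz function space on $(0,1)$ has the same approachable points
and needlepoints, and that these form either $\{0\}$ or $E_\Phi$. It covers the
Luxemburg quasi-norm and the modular topology, with no $\Delta_2$ condition.
The needlepoint families are built directly from the families that witness
approachability, and the only probabilistic tools are Fubini's theorem and
Chebyshev's inequality. We also shorten the negative answer of Ji and Cui to
the question of Kalton and Peck for general quasi-Banach spaces.
\end{quote}

\section{Introduction}\label{sec:intro}

The Krein--Milman theorem fails without local convexity: Roberts \cite{Ro77}
found a nonempty compact convex set with no extreme points. His method rests on
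needlepoints. These are vectors $y$ which are nearly the means of finite
families of small vectors whose convex hulls stay near the segment $[0,y]$. If
the absolutely convex hulls of the families are only required to remain in a
fixed bounded set, $y$ is called approachable. Kalton and Peck
\cite[Section~5]{KP80} raised the question of whether every approachable point
of a quasi-Banach space is a needlepoint.

Ji and Cui \cite{JC26} recently showed that the answer is yes for Orlicz spaces
on $(0,1)$ and no in general. The three theorems below are their Theorems
1.1--1.3, and our purpose is to prove them more simply.%
\blfootnote{\textit{2020 Mathematics Subject Classification.} Primary 46E30;
Secondary 46A16, 46A55.\\
\textit{Key words and phrases.} Orlicz space, approachable point, needlepoint,
resampling, compact convex set.}

Scalars are real throughout. The sets of approachable points and of
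needlepoints of a space $Y$ are denoted by $\cA(Y)$ and $\cN(Y)$. The remaining
notation is fixed in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:lux}
Let $\Phi:\R\to[0,\infty)$ be even, continuous, nondecreasing on $[0,\infty)$
and zero exactly at zero. Suppose that there are $b>1$ and $u_0>0$ with
\begin{equation}\label{eq:tail}
  \Phi(bu)\ge2\Phi(u)\qquad(u\ge u_0).
\end{equation}
Give $X=L^\Phi(0,1)$ and its subspace $E_\Phi$ the Luxemburg quasi-norm. Then
\[
  \cA(X)=\cN(X)=\cN(E_\Phi)=\cA(E_\Phi)\in\bigl\{\{0\},E_\Phi\bigr\}.
\]
When this set is $\{0\}$, each compact convex subset of $X$ is affinely
homeomorphic to a compact convex subset of a locally convex space. When it is
$E_\Phi$, some nonempty compact convex subset of $E_\Phi$ has no extreme point.
\end{theorem}

This is a special case of the next statement, in which the Orlicz function may
be discontinuous, bounded, or zero near the origin.

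\begin{theorem}\label{thm:modular}
Let $\varphi$ be any monotone Orlicz function. All the conclusions of
Theorem~\ref{thm:lux} are valid for $X=L^\varphi(0,1)$ and its subspace
$E_\varphi$ in the modular topology.
\end{theorem}

The classical construction of needlepoints, due to Roberts and used in
\cite[Theorem~3.5]{KP80}, averages families taken at many levels of accuracy.
It needs the convex hull of all the levels together to be bounded, whereas
approachability controls the levels one at a time. Ji and Cui bridge this gap
in two steps. They extract finite probability laws with a uniform moment bound,
and then prove a modular inequality for sums of independent variables by
truncation, a stopping time and exponential moments
\cite[Theorem~3.1 and Lemma~3.2]{JC26}.

Our proof needs neither step. We draw functions at random from the given family
itself, so that each level inherits its bound by Fubini's theorem. We then
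average different levels on different parts of the measure space, one
arithmetic progression of levels on each part. After this change, bounds on the
separate levels suffice. As in \cite{JC26}, the assertions on compact convex
sets follow at once from classical theorems of Kalton and Roberts, stated in
Theorem~\ref{thm:classical}. The characterization by finite laws in
\cite{JC26} is bypassed, and we do not reprove it.

\begin{theorem}\label{thm:counter}
Some separable $1/2$-Banach space $X$ contains a vector $u$ with $\|u\|=1$ for
which
\[
  \cA(X)=\R u,\qquad \cN(X)=\{0\}.
\]
Each nonempty compact convex subset of this space is locally convex in the
relative topology and is the closed convex hull of its extreme points.
\end{theorem}

Here we keep the plan of \cite{JC26}, which is to glue finite-dimensional
spaces along a line, and we keep their lemma on random signs. A different
quasi-norm on the summands removes the need for their main finite-dimensional
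estimate \cite[Lemma~4.1]{JC26}. One linear functional then excludes nonzero
needlepoints and gives an explicit embedding of a compact convex set in
$\R^{\mathbb N}$. No result of \cite{JC26} is assumed anywhere below.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are known; see \cite{MO58,Ka77,KPR84} and
\cite[Section~2]{JC26}. We include the short proofs of the elementary ones.

\begin{definition}\label{def:orlicz}
A \emph{monotone Orlicz function} is a nondecreasing function
$\varphi:[0,\infty)\to[0,\infty)$, not identically zero, with
$\varphi(0)=\varphi(0+)=0$. For measurable functions on a probability space
$(\Omega,\mu)$, taken modulo null sets, put
\[
  I(x)=\int\varphi(|x|)\,d\mu,\qquad
  \|x\|_F=\inf\{\lambda>0:I(x/\lambda)\le\lambda\}.
\]
The space $L^\varphi(\Omega)$ consists of the $x$ with $I(cx)<\infty$ for some
$c>0$, and $E_\varphi(\Omega)$ of those with $I(cx)<\infty$ for all $c>0$. In
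the \emph{modular topology}, $x_j\to0$ means that $I(cx_j)\to0$ for all $c>0$.
We omit $\Omega$ when it is $(0,1)$ with Lebesgue measure.
\end{definition}

Two inequalities will be used repeatedly. Since
$|\sum_i\alpha_ix_i|\le\max_i|x_i|$ when $\sum_i|\alpha_i|\le1$,
\begin{equation}\label{eq:max}
  I\Bigl(\sum_i\alpha_ix_i\Bigr)\le\sum_iI(x_i)
  \qquad\Bigl(\sum_i|\alpha_i|\le1\Bigr).
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
  I(cx)\le\varphi(cz)+\varphi(c\|x\|_\infty)\,z^{-2}\int x^2\,d\mu
  \qquad(c,z>0).
\end{equation}
Thus a uniformly bounded sequence which tends to zero in $L^2$ does so in the
modular topology.

\begin{proposition}\label{prop:space}
The functional $\|\cdot\|_F$ is a complete $F$-norm on $L^\varphi(\Omega)$,
monotone in $|x|$, which defines the modular topology. The closure of the
bounded functions is $E_\varphi(\Omega)$, and $\|x\chi_A\|_F\to0$ as
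$\mu(A)\to0$ for each $x\in E_\varphi(\Omega)$. The space $E_\varphi$ is
separable.
\end{proposition}

\emph{Proof.} The triangle inequality follows from \eqref{eq:max}. The topology
is the modular one because $\|x\|_F<\lambda$ implies
$I(x/\lambda)\le\lambda$, which implies $\|x\|_F\le\lambda$. Dominated
convergence gives $\|tx\|_F\to0$ as $t\to0$. If $\varphi(v)>0$ and
$\|x\|_F<\lambda$, then $\mu\{|x|\ge\lambda v\}\le\lambda/\varphi(v)$. So the
functional is definite, and a Cauchy sequence $(x_j)$ has a subsequence
converging almost everywhere to some $x$. Along it,
$\varphi(|x_j-x|/(2\lambda))\le\liminf_k\varphi(|x_j-x_k|/\lambda)$, and
Fatou's lemma gives $x_j\to x$.

If $\|x-y\|_F<\lambda$, then $I(x/(2\lambda))\le\lambda+I(y/\lambda)$, so
$E_\varphi(\Omega)$ is closed. The assertion about $x\chi_A$ is the absolute
continuity of the integral, and it makes the bounded functions dense. On
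$(0,1)$, \eqref{eq:cheb} then shows that step functions with rational values
and breakpoints are dense. \qed

\begin{lemma}\label{lem:lux}
For $\Phi$ as in Theorem~\ref{thm:lux}, the Luxemburg functional
$\|x\|_\Phi=\inf\{a>0:I(x/a)\le1\}$ is a quasi-norm on $L^\Phi$ which defines
the modular topology.
\end{lemma}

\emph{Proof.} Given $\delta>0$, take $0<\eta\le u_0$ with
$\Phi(\eta)\le\delta$ and $k\ge1$ with $2^{-k}\le\delta$. Put
$M=b^ku_0/\eta$. If $0\le t\le M\eta$, then $\Phi(t/M)\le\delta$. If $t>M\eta$,
then $\Phi(t/M)\le\Phi(t/b^k)\le\delta\Phi(t)$ by \eqref{eq:tail}. Hence
$I(x)\le1$ implies $I(x/M)\le2\delta$. It follows that $\|x_j\|_\Phi\to0$
implies $I(cx_j)\to0$ for all $c$, and the converse is immediate. Taking
$\delta=1/4$ and using \eqref{eq:max}, we get
$\|x+y\|_\Phi\le2M\max\{\|x\|_\Phi,\|y\|_\Phi\}$. \qed

Let $Y$ be a metrizable topological vector space with $F$-norm $|\cdot|$. The
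following notions depend only on the topology of $Y$.

\begin{definition}\label{def:points}
An \emph{$\varepsilon$-family} for $y\in Y$ is a finite family
$y_1,\dots,y_n$ with $\max_i|y_i|<\varepsilon$ and
$|y-n^{-1}\sum_iy_i|<\varepsilon$. We call $y$ \emph{approachable} if some
topologically bounded set $B$ contains, for each $\varepsilon>0$, the
absolutely convex hull of an $\varepsilon$-family for $y$. We call $y$ a
\emph{needlepoint} if, for each $\varepsilon>0$, it has an $\varepsilon$-family
whose convex hull lies in $[0,y]+\{z:|z|<\varepsilon\}$.
\end{definition}

For a needlepoint one may equally require the mean to be exactly $y$, since
translating the family by its error at most doubles $\varepsilon$.

\begin{proposition}\label{prop:points}
A continuous linear map sends approachable points to approachable points and
needlepoints to needlepoints. The set $\cN(Y)$ is closed. Every $y\in\cN(Y)$ is
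approachable, with a set $B$ which is absolutely convex and contains $y$.
\end{proposition}

\emph{Proof.} The first assertion is clear. A needlepoint family for $y'$ at
tolerance $\varepsilon$ serves for $y$ at tolerance $\varepsilon+|y-y'|$, which
proves the second. For the third, take needlepoint families $F_m$ at tolerances
$2^{-m}$, and let $K$ be the convex hull of $0$, $y$ and all the $F_m$. For
each $M$, every point of $K$ is within $\sum_{m>M}2^{-m}$ of the compact set
$\co(\{0,y\}\cup F_1\cup\dots\cup F_M)$. So $K$ is totally bounded, and we take
$B=K-K$. \qed

\begin{theorem}\label{thm:classical}
Let $Y$ be an $F$-space.
\begin{enumerate}
\item[(1)] \textup{(Kalton \cite[Theorem~1]{Ka80})} If $\cA(Y)=\{0\}$, then each
compact convex subset of $Y$ is affinely homeomorphic to a compact convex
subset of a locally convex space.
\item[(2)] \textup{(Roberts, see \cite[Theorem~9.4]{KPR84})} If $Y\ne\{0\}$ is
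separable and $\cN(Y)=Y$, then $Y$ contains a nonempty compact convex set with
no extreme point.
\end{enumerate}
\end{theorem}

\section{A direct passage from approachable points to needlepoints}
\label{sec:main}

In this section $X=L^\varphi(0,1)$. Give
$\Omega=(0,1)\times(0,1)^{\mathbb N}\times(0,1)$ the product of the Lebesgue
measures, and write its points as $(t,s,r)$ with $s=(s_1,s_2,\dots)$. We regard
an element of $X$ as a function on $\Omega$ which depends only on $t$. The
variable $s$ will select members of a family, and $r$ will select levels.

\begin{theorem}\label{thm:lift}
If $x\in\cA(X)$, then $x\in E_\varphi$ and $x$ is a needlepoint of
$E_\varphi(\Omega)$.
\end{theorem}

Fix $x\in\cA(X)$ and a bounded set $B$ as in Definition~\ref{def:points}. If
$x_1,\dots,x_n$ is an $\varepsilon$-family for $x$ with mean $\bar x$, then
\eqref{eq:max} gives
\[
  I\bigl(x/(2\varepsilon)\bigr)\le I\bigl((x-\bar x)/\varepsilon\bigr)
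  +\sum_iI(x_i/\varepsilon)\le(n+1)\varepsilon<\infty.
\]
Hence $x\in E_\varphi$. Put
\[
  \rho(a)=\sup_{v\in B}I(av)\in[0,\infty]\qquad(a\ge0).
\]
This function is nondecreasing, and $\rho(a)\to0$ as $a\to0$ because $B$ is
bounded. The next lemma supplies one level of the construction. Sampling with
replacement is familiar from Maurey's empirical method \cite{Pi81}, and it is
used in \cite{JC26} to obtain a tail estimate. Here the samples themselves form
the new family.

\begin{lemma}\label{lem:sample}
For every $\delta>0$ there are $\eta>0$ and bounded functions
$G_1,G_2,\dots$ of $(t,s)$ with the following properties.
\begin{enumerate}
\item[(1)] $\|G_j\|_F\le\delta$ for all $j$.
\item[(2)] $I(av)\le\rho(a)$ for all $v\in\co\{G_j:j\ge1\}$ and $a\ge0$.
\item[(3)] $\|\sum_j\lambda_j(G_j-x)\|_F\le\delta$ for every finitely supported
$(\lambda_j)$ with $0\le\lambda_j\le\eta$ and $\sum_j\lambda_j\le1$.
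\end{enumerate}
\end{lemma}

\emph{Proof.} Take a $\delta/3$-family $x_1,\dots,x_n$ for $x$, with mean
$\bar x$ and convex hull in $B$. Let $A=\{\max_i|x_i|\le T\}$, where $T$ is so
large that $\|x\chi_{A^c}\|_F<\delta/3$. Then $g=\chi_A\bar x$ satisfies
$\|x-g\|_F<2\delta/3$. Define
\[
  G_j(t,s)=\chi_A(t)\,x_{\lceil ns_j\rceil}(t).
\]
For fixed $s$, each $G_j$ is $\chi_A$ times one of the $x_i$, and each convex
combination of the $G_j$ is $\chi_A$ times a member of $B$. Integrating first
in $t$ gives $I(G_j/\delta)\le\delta$, hence (1), and also gives (2).

For fixed $t$, the $G_j$ are independent, are bounded by $T$ and have mean
$g(t)$. With $(\lambda_j)$ as in (3), the function $U=\sum_j\lambda_j(G_j-g)$
therefore satisfies
\[
  |U|\le2T,\qquad\int U^2\,d\mu\le T^2\sum_j\lambda_j^2\le T^2\eta.
\]
By \eqref{eq:cheb}, a small enough $\eta$ ensures that $\|U\|_F\le\delta/3$ for
all such $(\lambda_j)$. Adding $(\sum_j\lambda_j)(g-x)$ to $U$ proves (3). \qed

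\medskip
\emph{Proof of Theorem~\ref{thm:lift}.} Fix $\varepsilon>0$. Choose a positive
integer $L$, and after it a positive integer $N$, such that
\begin{equation}\label{eq:LN}
  \|x/L\|_F\le\varepsilon,\qquad
  \rho\Bigl(\frac1{L\varepsilon}\Bigr)\le1,\qquad
  \frac1{\sqrt N}+\rho\Bigl(\frac1{L\varepsilon\sqrt N}\Bigr)
  \le\frac\varepsilon L.
\end{equation}
Put $\delta=\varepsilon/(LN)$ and $a_0=1$. For $k=1,\dots,LN$ in turn, apply
Lemma~\ref{lem:sample} with tolerance $a_{k-1}\delta$. Call the resulting
functions $G_{k,j}$ and the resulting threshold $a_k$, decreased if necessary
so that $a_k<a_{k-1}$. Divide $\Omega$ into $N$ strips and the levels into $N$
progressions,
\[
  \Omega_i=\{\lceil Nr\rceil=i\},\qquad
  \Lambda_i=\{i,\,i+N,\,\dots,\,i+(L-1)N\}\qquad(1\le i\le N),
\]
and define bounded functions $w_1,w_2,\dots$ on $\Omega$ by
\[
  w_j=\frac1L\sum_{k\in\Lambda_i}G_{k,j}\quad\text{on }\Omega_i.
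\]

Let $(\lambda_j)$ be nonnegative and finitely supported, with sum one. Set
\[
  \theta_k=\sum_{j:\,\lambda_j\le a_k}\lambda_j,\qquad
  d_k=\theta_{k-1}-\theta_k,\qquad
  \theta=\frac1L\sum_{l=1}^L\theta_{lN}.
\]
Thus $1=\theta_0\ge\theta_1\ge\dots\ge\theta_{LN}\ge0$. We claim that
\begin{equation}\label{eq:needle}
  \Bigl\|\sum_j\lambda_jw_j-\theta x\Bigr\|_F\le4\varepsilon.
\end{equation}

As in the construction of Roberts, we sort the coefficients at level $k$ by
size. At most $1/a_{k-1}$ of them exceed $a_{k-1}$, and we apply
Lemma~\ref{lem:sample}(1) to each of these. To those not exceeding $a_k$ we
apply Lemma~\ref{lem:sample}(3). The others have sum $d_k$. Therefore
\[
  \sum_j\lambda_jG_{k,j}=\theta_kx+d_kv_k+R_k,\qquad
  v_k\in\co\{G_{k,j}:j\ge1\},\quad\|R_k\|_F\le2\delta.
\]
It follows that $\sum_j\lambda_jw_j=\Theta x+V+R$, where on $\Omega_i$ the
functions $\Theta$, $V$ and $R$ are the averages over $k\in\Lambda_i$ of
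$\theta_k$, $d_kv_k$ and $R_k$. We estimate the three terms.

First, $|R|\le\sum_k|R_k|$, so $\|R\|_F\le2LN\delta=2\varepsilon$.

Second, the $l$th member of each $\Lambda_i$ lies between $(l-1)N$ and $lN$.
Since $(\theta_k)$ is nonincreasing,
\[
  \theta\le\Theta\le\frac1L\sum_{l=1}^L\theta_{(l-1)N}\le\theta+\frac1L.
\]
Hence $\|\Theta x-\theta x\|_F\le\|x/L\|_F\le\varepsilon$.

Third, put $m_i=\sum_{k\in\Lambda_i}d_k$. On $\Omega_i$ the function $V$ is a
convex combination of the $L$ functions $m_iv_k/L$, $k\in\Lambda_i$, and these
do not depend on $r$. By \eqref{eq:max} and Lemma~\ref{lem:sample}(2),
\[
  I(V/\varepsilon)\le\frac LN\sum_{i=1}^N
  \rho\Bigl(\frac{m_i}{L\varepsilon}\Bigr).
\]
Since $\sum_im_i\le1$, every term of this sum is at most one, and at most
$\sqrt N$ of the $m_i$ exceed $1/\sqrt N$. The last condition in \eqref{eq:LN}
now gives $I(V/\varepsilon)\le\varepsilon$. Thus $\|V\|_F\le\varepsilon$, and
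\eqref{eq:needle} is proved.

Take $n\ge1/a_{LN}$ and consider $w_1,\dots,w_n\in E_\varphi(\Omega)$. By
\eqref{eq:needle}, their convex hull is within $4\varepsilon$ of $[0,x]$. If one
$\lambda_j$ equals one, then $\theta=0$, so $\|w_j\|_F\le4\varepsilon$. If
$\lambda_1=\dots=\lambda_n=1/n$, then $\theta=1$, so their mean is within
$4\varepsilon$ of $x$. As $\varepsilon$ was arbitrary, $x$ is a needlepoint of
$E_\varphi(\Omega)$. \qed

\medskip
We return from $\Omega$ to the interval by dividing by $x$ on a level set, a
device used in \cite{Ka80} and \cite{JC26}.

\medskip
\emph{Proof of Theorems~\ref{thm:lux} and~\ref{thm:modular}.} By
Lemma~\ref{lem:lux} it is enough to treat the modular topology.
Proposition~\ref{prop:points} and Theorem~\ref{thm:lift} give
\[
  \{0\}\subset\cN(E_\varphi)\subset\cN(X)\subset\cA(X)\subset E_\varphi,
  \qquad\cN(E_\varphi)\subset\cA(E_\varphi)\subset\cA(X).
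\]
If $\cA(X)=\{0\}$, all four sets are $\{0\}$ and
Theorem~\ref{thm:classical}(1) applies to $X$.

Otherwise take a nonzero $x\in\cA(X)$, represented by a Borel function, and
$c>0$ such that $A=\{|x|\ge c\}\subset\Omega$ has positive measure. Every
probability measure on a standard Borel space is an image of Lebesgue measure
\cite[Theorem~3.19]{Kal02}. So there is a measurable $\tau:(0,1)\to A$ whose
distribution is the normalized restriction of $\mu$ to $A$. For a bounded
measurable $h$ on $(0,1)$, define $Sy=h\cdot((y/x)\circ\tau)$. Then
\[
  I(aSy)\le\mu(A)^{-1}I\bigl(a\|h\|_\infty\,y/c\bigr)\qquad(a>0),
\]
so $S$ is a continuous linear map from $E_\varphi(\Omega)$ to $E_\varphi$. By
Theorem~\ref{thm:lift}, $h=Sx$ belongs to $\cN(E_\varphi)$. This set is closed
and the bounded functions are dense, so $\cN(E_\varphi)=E_\varphi$. All four
sets therefore equal $E_\varphi$, and Theorem~\ref{thm:classical}(2) applies to
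the separable $F$-space $E_\varphi$. \qed

\section{A line of approachable points with no nonzero needlepoint}
\label{sec:counter}

We now construct the space of Theorem~\ref{thm:counter}. For $n\ge2$ let
$E_n=\R^{n^3}$ and $e_n=n^{-3}(1,\dots,1)$. For $z\in E_n$ and a set $J$ of
indices write $\ell(z)=\sum_jz_j$ and $|z|_J=\sum_{j\in J}|z_j|$. Put
\[
  q_n(z)=\frac1n\max\Bigl(\sum_{r=1}^n|z|_{J_r}^{1/2}\Bigr)^2,
\]
where the maximum is over pairwise disjoint sets $J_1,\dots,J_n$. Expressions
of this kind are familiar from Schlumprecht's space \cite{Sc91}. The function
$q_n$ is absolutely homogeneous and $q_n^{1/2}$ is subadditive. Each coordinate
unit vector has quasi-norm $1/n$, and
\begin{equation}\label{eq:q}
  \|z\|_1/n\le q_n(z)\le\|z\|_1,\qquad q_n(e_n)=1.
\end{equation}
Here the lower bound uses a single set, the upper bound is the Cauchy--Schwarz
inequality, and $n$ sets of size $n^2$ give the value at $e_n$.

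If the size of a set $W$ of indices is a positive multiple of $n$, then
\begin{equation}\label{eq:rows}
  |z|_W\le q_n(z)+\max\{|z|_J:J\subset W,\ \#J=n\}.
\end{equation}
To see this, list the $|z_j|$, $j\in W$, in decreasing order in rows of length
$n$, and let $\sigma$ be the sum of all rows but the first. Each entry is at
least the average of the following row, so each column has sum at least
$\sigma/n$. Taking the columns as $J_1,\dots,J_n$ gives $q_n(z)\ge\sigma$.

We glue these spaces as in \cite[Section~4]{JC26}. Let $D$ be the separable
$1/2$-Banach space of sequences $y=(y_n)_{n\ge2}$, $y_n\in E_n$, with
\[
  \|y\|_D=\Bigl(\sum_nq_n(y_n)^{1/2}\Bigr)^2<\infty,
\]
and regard each $E_n$ as a subspace of $D$. Since
$\sum_nq_n(y_n)\le\|y\|_D$, the functional
$(\alpha_ne_n)\mapsto\sum_n\alpha_n$ has norm one on the closed subspace of all
elements of $D$ of the form $(\alpha_ne_n)$. Let $Z$ be its kernel. The
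quotient $X=D/Z$ is a separable $1/2$-Banach space. The quotient map $\pi$ sends
all the $e_n$ to one vector $u$, with $\|u\|=1$, and it sends $(\alpha_ne_n)$ to
$(\sum_n\alpha_n)u$.

The images of the coordinate unit vectors of $E_n$ have mean $u$ and quasi-norm
at most $1/n$. By \eqref{eq:q}, their absolutely convex hull lies in the unit
ball. Thus $\R u\subset\cA(X)$. On the other hand,
\[
  P_n(\pi y)=y_n-\ell(y_n)e_n
\]
defines continuous linear maps $P_n:X\to E_n$ with common kernel $\R u$. A
finite-dimensional space is normable, so it has no nonzero approachable point.
By Proposition~\ref{prop:points}, $\cA(X)=\R u$.

The next lemma and its proof are a variant of \cite[Lemma~4.2]{JC26}.

\begin{lemma}\label{lem:signs}
Let $(p_i)$ be countably many seminorms such that $\sum_ip_i(x)^{1/2}\le M$ on
a nonempty absolutely convex set $C$. Then $\sum_i\sup_Cp_i\le4M^2$.
\end{lemma}

\emph{Proof.} For finitely many $i$ take $x_i\in C$, and put $s_i=p_i(x_i)$ and
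$S=\sum_is_i$. We must show that $S\le4M^2$, so assume $S>0$. With independent
random signs, $x=\sum_i\pm(s_i/S)x_i$ belongs to $C$. Reversing the $i$th sign
moves $x$ by $2s_i^2/S$ in the seminorm $p_i$. Hence $p_i(x)\ge s_i^2/S$ with
probability at least $1/2$. Taking expectations gives
$M\ge\frac12\sum_is_i/\sqrt S=\frac12\sqrt S$. \qed

\begin{proposition}\label{prop:functional}
Let $C\subset X$ be nonempty, bounded and absolutely convex. There is a linear
functional $f$ on the span of $C\cup\{u\}$ such that $f(u)=1$ and $f(x_i)\to0$
whenever $x_i\in C$ and $x_i\to0$.
\end{proposition}

\emph{Proof.} In each summand we discard the coordinates on which $C$ is
largest, much as in the exhaustion argument for Nikishin's theorem
\cite{Ni70}. Choose $n$-element sets $J_{n,1},\dots,J_{n,n}$ successively, each
maximizing $\sup_{x\in C}|P_nx|_J$ among the $n$-element sets $J$ disjoint from
its predecessors. Let $W_n$ consist of the other $n^3-n^2$ indices, and put
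\[
  p_{n,r}(x)=\frac1n|P_nx|_{J_{n,r}},\qquad t_n=\sum_{r=1}^n\sup_Cp_{n,r}.
\]
Every $n$-element subset of $W_n$ was available at each of the $n$ choices, so
\begin{equation}\label{eq:greedy}
  |P_nx|_J\le t_n\qquad(x\in C,\ J\subset W_n,\ \#J=n).
\end{equation}
If $x=\pi y$ and $\#J=n$, then \eqref{eq:q} gives
\begin{equation}\label{eq:shift}
  |y_n-P_nx|_J=|\ell(y_n)|/n^2\le q_n(y_n)/n.
\end{equation}
Together with the definition of $q_n$, this yields
\[
  \sum_{r=1}^np_{n,r}(x)^{1/2}
  \le\sum_{r=1}^n\Bigl(\frac{|y_n|_{J_{n,r}}}n\Bigr)^{1/2}
  +n\Bigl(\frac{q_n(y_n)}{n^2}\Bigr)^{1/2}\le2q_n(y_n)^{1/2}.
\]
Hence $\sum_{n,r}p_{n,r}(x)^{1/2}\le2\|x\|^{1/2}$, and Lemma~\ref{lem:signs}
shows that $\sum_nt_n<\infty$.

Define $f_n(z)=\frac n{n-1}\sum_{j\in W_n}z_j$ on $E_n$, so that $f_n(e_n)=1$.
By \eqref{eq:rows}, \eqref{eq:greedy} and \eqref{eq:shift},
\[
  |f_n(y_n)|\le2|y_n|_{W_n}\le3q_n(y_n)+2t_n\qquad(\pi y\in C).
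\]
The series $\sum_nf_n(y_n)$ thus converges absolutely when $\pi y\in C$. For
$y=(\alpha_ne_n)\in D$ it equals $\sum_n\alpha_n$, so it vanishes on $Z$.
Consequently $f(\pi y)=\sum_nf_n(y_n)$ defines a linear functional on the span
of $C\cup\{u\}$ with $f(u)=1$. If $x_i\to0$ in $C$, choose lifts tending to zero
in $D$. Each $f_n$ is continuous, so the last display gives
$\limsup_i|f(x_i)|\le2\sum_{n>k}t_n$ for every $k$. Hence $f(x_i)\to0$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:counter}.} We have seen that $\cA(X)=\R u$, so
a needlepoint has the form $\gamma u$. By Proposition~\ref{prop:points}, some
bounded absolutely convex set $C$ contains $\gamma u$ and, for each $m$, a
$1/m$-family for $\gamma u$. Let $z_m$ be the mean of this family, and take $f$
from Proposition~\ref{prop:functional}. The maximum of $|f|$ on the $m$th
family tends to zero, so $f(z_m)\to0$. Also $(\gamma u-z_m)/2$ lies in $C$ and
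tends to zero, so $f(z_m)\to\gamma$. Thus $\gamma=0$ and $\cN(X)=\{0\}$.

Now let $K$ be nonempty, compact and convex, translated so that $0\in K$. Take
the functional $f$ associated with $C=K-K$. It is continuous on $K$. Since the
$P_n$ have common kernel $\R u$ and $f(u)=1$, the continuous affine map
\[
  K\longrightarrow\R\times\prod_{n\ge2}E_n,\qquad
  x\longmapsto(f(x),P_2x,P_3x,\dots),
\]
is injective. By compactness it is a homeomorphism onto a compact convex subset
of a Hausdorff locally convex space. Every point of $K$ therefore has a base of
convex relative neighborhoods, and the Krein--Milman theorem shows that $K$ is
the closed convex hull of its extreme points. \qed

\end{document}
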